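\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tm}{T_{max}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title{Large-data strong solutions in a one-dimensional model for reacting gas mixtures
with unequal molar masses and cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The equations
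\[
\left\{\begin{array}{l}
v_t=u_x,\qquad u_t=\sigma_x,\qquad \sigma=\frac{\mu u_x-R(Y)\theta}{v},\\[1mm]
\big(e(\theta,Y)+\frac{u^2}{2}\big)_t=\big(\frac{\kappa\theta_x}{v}+\sigma u-\sum_k h_k(\theta)F_k\big)_x,\\[1mm]
Y_{kt}+F_{kx}=\omega_k,\qquad k\in\{1,\dots,N\},
\end{array}\right.
\]
describe plane flows of a viscous and heat-conducting mixture of $N$ reacting ideal gases.
They are studied here with diffusion fluxes $F_k$ of Hirschfelder--Curtiss type, in a form which covers arbitrary
constant Lewis numbers. For constant viscosity, and for a conductivity and diffusivities which depend on the state and
lie between positive constants, we prove that all $W^{1,2}$ initial data with positive density and temperature on a
bounded interval lead to a unique global strong solution. No relation between molar masses, heat capacities and
Lewis numbers is imposed, and species may vanish. The main step is a continuity estimate for the strongly coupled
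species equations with merely measurable coefficients. For inert mixtures, every solution is moreover shown to
approach a constant state uniformly.\\[5pt]
{\bf Key words:} multicomponent flow; compressible Navier--Stokes equations; combustion; cross-diffusion; De Giorgi method\\
{\bf MSC 2020:} 76N10 (primary); 35Q35, 80A25, 35K59, 35B65, 35B40 (secondary)
\end{abstract}

\section{Introduction}

We study the initial-boundary value problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
v_t=u_x, & x\in\Om,\ t>0,\\[1mm]
u_t=\sigma_x, & x\in\Om,\ t>0,\\[1mm]
\big(e+\frac{u^2}{2}\big)_t=\big(\frac{\kappa\theta_x}{v}+\sigma u-\sum_k h_kF_k\big)_x,\qquad & x\in\Om,\ t>0,\\[1mm]
Y_{kt}+F_{kx}=\omega_k,\quad k\in\{1,\dots,N\}, & x\in\Om,\ t>0,\\[1mm]
u=0,\quad \theta_x=0,\quad Y_x=0, & x\in\partial\Om,\ t>0,\\[1mm]
(v,u,\theta,Y)(x,0)=(v_0,u_0,\theta_0,Y_0)(x), & x\in\Om,
\end{array}\right.
\end{equation}
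in $\Om=(0,1)$. In Lagrangian mass coordinates, it governs a reacting mixture of $N\ge2$ ideal gases between two
insulated and impermeable walls. The unknowns are the specific volume $v$, the velocity $u$, the temperature $\theta$
and the vector $Y$ of mass fractions, which takes values in $\Sigma:=\{Y\in[0,1]^N\,|\,\sum_kY_k=1\}$.
Each species has its own gas constant $R_k>0$, inversely proportional to its molar mass, and its own internal energy
$e_k(\theta)$. With a viscosity $\mu>0$, we have
\begin{equation}\label{state}
R:=\sum_kR_kY_k,\quad p:=\frac{R\theta}{v},\quad \sigma:=\frac{\mu u_x}{v}-p,\quad
e:=\sum_kY_ke_k(\theta),\quad h_k:=e_k(\theta)+R_k\theta .
\end{equation}
Diffusion is driven by the gradients of the mole fractions $X_k:=R_kY_k/R$ according to
\begin{equation}\label{flux}
F_k=-\frac{D_k}{vR_k}X_{kx}+Y_kV,\qquad V:=\sum_l\frac{D_l}{vR_l}X_{lx}.
\end{equation}
This is the Hirschfelder--Curtiss law with correction velocity, a standard closure in the computation of flames
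(\cite{giovangigli}, \cite{poinsot}). We take the diffusivities in the form
\begin{equation}\label{D}
D_k=(1-d_k)D^0(v,\theta,Y)+d_kD^1(v,\theta,Y)\qquad\mbox{with constants } d_k\in[0,1].
\end{equation}
In particular, the $D_k$ may be arbitrary constant multiples of one function. This covers Fick's law, where all $D_k$
coincide, and the case of constant but otherwise arbitrary Lewis numbers. It also covers the Maxwell--Stefan relations
\[
\frac{X_{kx}}{v}=\sum_{l\ne k}\frac{X_kX_l}{\mathfrak D_{kl}}\Big(\frac{vF_l}{Y_l}-\frac{vF_k}{Y_k}\Big),
\qquad\sum_kF_k=0,
\]
whenever $\mathfrak D_{kl}=a_ka_l\,v\,\mathfrak d(v,\theta,Y)$ with constants $a_k>0$, for these are solved by
(\ref{flux}) with $D_k=a_k\mathfrak dR/\sum_l(X_l/a_l)$. If $N\le3$, then all binary diffusivities with constant
ratios can be written in this way (cf.~\cite{bothe_darken}).

When all species have the same molar mass and the same heat capacity, the composition drops out of the thermal and
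caloric equations of state, apart from the energies of formation. If in addition Fick's law is used, the theory of
Kazhikhov and Shelukhin for a single gas (\cite{KS}) can be extended, and global solutions for large data are known
in many one-dimensional settings (\cite{chen}, \cite{li}, \cite{liao_zhao}). In three dimensions, weak solutions have
been constructed for Fick's law and a pressure independent of $Y$ (\cite{FPT}). Different adiabatic exponents and heat
capacities for burnt and unburnt gas are admitted in the one-dimensional large-data result of \cite{CHT}, but there the
reactant does not diffuse.

Much less is known when species diffuse and the equations of state depend on the composition. Strong solutions of
compressible models of this kind have been obtained locally in time or near equilibrium (\cite{giovangigli},
\cite{PSZ}, \cite{bothe_druet}). The results for large data concern weak solutions of models that include pressure
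diffusion, and they use constitutive laws different from (\ref{state}), such as density-dependent viscosities
together with a cold pressure (\cite{zatorska}, \cite{MPZ}); see also the recent compactness theorem in \cite{BJPZ}.

Even for the species equations alone, at fixed temperature and pressure and without flow, the large-data theory was
for a long time essentially a theory of weak solutions and their partial regularity (\cite{JS}, \cite{BRZ}).
This changed with the work of Bothe, who proved global strong solvability for additive friction coefficients, for
ternary mixtures, and for the class (\ref{D}), there called the affine Darken class (\cite{bothe_add},
\cite{bothe_ternary}, \cite{bothe_darken}). The coefficients in these papers are smooth functions of the composition
only, and the theorem in \cite{bothe_darken} explicitly leaves out coupled flow systems. A coupling to isothermal
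Darcy flow has been treated for three species under restrictions on the data or on the parameters (\cite{bothe_darcy}).
We are not aware of a global existence result for large data in (\ref{0}) with unequal $R_k$, even for two species.

\medskip\noindent
{\bf Main results.}\quad
Our aim is to prove such a result for all $N$. Three difficulties arise. Firstly, the molar flux $J:=\sum_kR_kF_k$ does
not vanish, and since (\ref{flux}) neglects pressure diffusion, the production of physical entropy contains the term
$-J(\ln p)_x$, which has no sign. Secondly, with $c_v:=\sum_kY_ke_k'(\theta)$ the temperature solves
\begin{equation}\label{temp}
c_v\theta_t+\theta_x\sum_ke_k'F_k=\Big(\frac{\kappa\theta_x}{v}\Big)_x-(\theta J)_x+\sigma u_x-\sum_ke_k\omega_k,
\end{equation}
where $(\theta J)_x$ contains second derivatives of $Y$. Thirdly, the equations for $Y$ are strongly coupled, and as
long as $\theta$ is not under control their coefficients have to be regarded as merely measurable.

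We first bound $v$ from both sides by combining the spatial primitive of $u$ with separate estimates for a mixing part
and a thermal part of the entropy (Section \ref{s3}). We then use that a one-parameter family of linear combinations
$z$ of the $Y_k$ solves scalar equations
\begin{equation}\label{z0}
z_t=(az_x+bz)_x+f,\qquad |b|\le C|Y_x|.
\end{equation}
The available bound for the drift $b$ is scale-invariant and not small, so that the standard regularity theory for a
single equation of this form does not apply. However, if each level in a De Giorgi iteration is assigned its own member
of the family, the critical contribution of $b$ disappears. This yields a modulus of continuity for $Y$
(Section \ref{s4}). The coupling can then be absorbed as a perturbation of small oscillation, and a linear estimate
played against the $L^1$ bound for the energy shows that $\theta$ is bounded (Section \ref{s5}).

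Writing $\mathcal O:=(0,\infty)\times[0,\infty)\times\Sigma$ for the range of $(v,\theta,Y)$, we assume that with some
$K_0\ge1$,
\begin{equation}\label{coef}
\kappa,D^0,D^1\in C^2(\mathcal O),\qquad e_k\in C^2([0,\infty)),\qquad
\frac1{K_0}\le\kappa,\,D^0,\,D^1,\,e_k'\le K_0,
\end{equation}
and that
\begin{equation}\label{om}
\left\{\begin{array}{l}
\omega:\mathcal O\to\R^N\mbox{ is locally Lipschitz continuous},\quad\sum_k\omega_k=0,\quad
\omega_k\ge0\mbox{ if }Y_k=0,\\[1mm]
\mbox{for each $v_\star>0$ there is $C>0$ such that }|\omega(v,\theta,Y)|\le C\theta\mbox{ whenever }v\ge v_\star .
\end{array}\right.
\end{equation}
Condition (\ref{om}) holds for every mass-conserving network of reactions, reversible or not, with mass action kinetics
and Arrhenius coefficients proportional to $\theta^\beta e^{-\theta_a/\theta}$, where $\beta\le1$ and $\theta_a>0$.

\begin{theo}\label{theo1}
Let $N\ge2$, $\mu>0$, $R_k>0$ and $d_k\in[0,1]$ for $k\in\{1,\dots,N\}$, and assume (\ref{state})--(\ref{D}),
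(\ref{coef}) and (\ref{om}). Then for all initial data such that
\begin{equation}\label{init}
\left\{\begin{array}{l}
v_0\in W^{1,2}(\Om)\mbox{ and }\theta_0\in W^{1,2}(\Om)\mbox{ are positive in }\bom,\\[1mm]
u_0\in W_0^{1,2}(\Om)\qquad\mbox{and}\qquad Y_0\in W^{1,2}(\Om;\Sigma),
\end{array}\right.
\end{equation}
the problem (\ref{0}) has exactly one solution with
\begin{equation}\label{reg}
\left\{\begin{array}{l}
v\in W^{1,2}_{loc}([0,\infty);W^{1,2}(\Om)),\\[1mm]
u,\theta,Y_k\in W^{1,2}_{loc}([0,\infty);L^2(\Om))\cap L^2_{loc}([0,\infty);W^{2,2}(\Om)),
\end{array}\right.
\end{equation}
and with $v>0$, $\theta>0$ and $Y\in\Sigma$ in $\bom\times[0,\infty)$.
\end{theo}

Thus neither vacuum, nor mass concentration, nor a singular hot spot can form in finite time. The theorem does not
cover pressure diffusion or thermal diffusion, nor general Maxwell--Stefan coefficients for $N\ge4$. The viscosity is
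constant; for a single gas with temperature-dependent viscosity we refer to \cite{hchen} and the references there.

Although the physical entropy is not a Lyapunov functional, inert mixtures relax to equilibrium.

\begin{theo}\label{theo2}
In the situation of Theorem \ref{theo1}, suppose that $\omega\equiv0$. Let $\ell:=\io v_0$ and $\overline Y:=\io Y_0$,
and define $\theta_\infty>0$ by $\sum_k\overline Y_ke_k(\theta_\infty)=\io\big(e(\theta_0,Y_0)+\frac12u_0^2\big)$. Then
\[
(v,u,\theta,Y)(\cdot,t)\to(\ell,0,\theta_\infty,\overline Y)\quad\mbox{in }L^\infty(\Om)\qquad\mbox{as }t\to\infty .
\]
In particular, $v$ and $\theta$ lie between positive constants in $\Om\times(0,\infty)$.
\end{theo}

\section{Preliminaries}\label{s2}

The hypotheses of Theorem \ref{theo1} are in force throughout. We extend $v,\theta$ and $Y$ evenly and $u$ oddly to
$2$-periodic functions of $x$, which turns (\ref{0}) into a problem on $\T:=\R/2\mathbb Z$. Solutions with the
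regularity in (\ref{reg}) on some time interval will be called strong. The map $Y\mapsto X$ is a smooth
diffeomorphism of $\Sigma$, so that $|X_x|$ and $|Y_x|$ are comparable. We put
\[
D(s):=(1-s)D^0+sD^1\qquad\mbox{and}\qquad s_0:=\frac1{2K_0^2},
\]
and note that $\frac1{2K_0}\le D(s)\le2K_0$ for all $s\in[0,1+s_0]$.

Our first lemma collects the algebraic properties of (\ref{flux}) that we need.

\begin{lem}\label{lem_alg}
(i) On the hyperplane $\mathcal H:=\{\xi\in\R^N\,|\,\sum_k\xi_k=0\}$ there are linear maps $B(Y)$, depending smoothly on
$Y\in\Sigma$ and having all eigenvalues in $[0,1]$, such that
\begin{equation}\label{B}
F=-\frac1{vR}\Big(D^0Y_x+(D^1-D^0)B(Y)Y_x\Big).
\end{equation}
(ii) Let $s\in[0,1+s_0]$ and $\gamma\in\R^N$ be such that
\begin{equation}\label{adm}
(d_k-s)\gamma_k\quad\mbox{does not depend on }k.
\end{equation}
Then for any strong solution, $z:=\sum_k\gamma_kR_kY_k$ satisfies
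\begin{equation}\label{z}
z_t=(az_x+bz)_x+f,\qquad a:=\frac{D(s)}{vR},\quad b:=-\frac{aR_x}{R}-V,\quad f:=\sum_k\gamma_kR_k\omega_k .
\end{equation}
If $f\ge0$ on $\{z<0\}$ and $z(\cdot,t_0)\ge0$, then $z(\cdot,t)\ge0$ for $t\ge t_0$.
\end{lem}

\begin{proof}
(i) The derivative of $X$ is given by $(X'(Y)\xi)_k=(R_k\xi_k-X_k\sum_lR_l\xi_l)/R$. It annihilates $Y$ and is an
automorphism of $\mathcal H$. For $\xi\in\mathcal H$ and $\zeta:=X'(Y)\xi$ we define
\[
(B(Y)\xi)_k:=R\Big(\frac{d_k\zeta_k}{R_k}-Y_k\sum_l\frac{d_l\zeta_l}{R_l}\Big).
\]
Since $X_{kx}/R_k-Y_k\sum_lX_{lx}/R_l=Y_{kx}/R$, this gives (\ref{B}). Moreover, $X'(Y)B(Y)\xi=M\zeta$ with
$(M\zeta)_k:=d_k\zeta_k-X_k\sum_ld_l\zeta_l$. If all $X_k$ are positive, then for $\zeta,\tilde\zeta\in\mathcal H$,
\[
\sum_k\frac{(M\zeta)_k\tilde\zeta_k}{X_k}=\sum_k\frac{d_k\zeta_k\tilde\zeta_k}{X_k}.
\]
Hence $M$ is symmetric for the scalar product with weights $1/X_k$, and its spectrum lies in $[0,1]$. By continuity,
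the statement on the spectrum extends to all of $\Sigma$.

(ii) We have $D_k=D(s)+(d_k-s)(D^1-D^0)$. From (\ref{adm}) and $\sum_kX_{kx}=0$ we therefore obtain
$\sum_k\gamma_kD_kX_{kx}=D(s)(z/R)_x$, so that $\sum_k\gamma_kR_kF_k=-\frac{D(s)}{v}(z/R)_x+zV$. This is (\ref{z}).
Testing with the negative part $z_-$ gives $\frac d{dt}\io z_-^2\le\|b^2/a\|_{L^\infty(\Om)}\io z_-^2$, and the
coefficient is locally integrable in time by (\ref{reg}).
\end{proof}

Let $U:=(u,\theta,Y)$, where $Y$ is regarded as an element of the affine hull of $\Sigma$. By (\ref{temp}) and
(\ref{B}), the last three equations in (\ref{0}) take the form
\begin{equation}\label{U}
U_t=\cA(v,U)U_{xx}+\cG(v,U,v_x,U_x).
\end{equation}
The matrix $\cA$ is block triangular. Its eigenvalues are $\frac\mu v$, $\frac{\kappa}{c_vv}$ and the numbers
$\frac{D(s)}{vR}$ with $s$ in the spectrum of $B(Y)$, and hence all positive. The function $\cG$ is a polynomial in
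$(v_x,U_x)$. Both $\cA$ and the coefficients of $\cG$ are locally Lipschitz continuous on $\mathcal O$, and for
$(v,\theta,Y)$ in a compact subset of $\mathcal O$,
\begin{equation}\label{G}
|\cG|\le C\big(1+|U_x|^2+|v_x|+|v_x||U_x|\big).
\end{equation}

We shall use the following form of maximal Sobolev regularity (\cite{DHP}). It follows from Plancherel's theorem for
constant matrices, and in general by localizing and absorbing the oscillation of $\cA$. We abbreviate
\[
\|U\|_T:=\sup_{t\in(0,T)}\|U(\cdot,t)\|_{W^{1,2}(\T)}+\|U_t\|_{L^2(\T\times(0,T))}+\|U_{xx}\|_{L^2(\T\times(0,T))}.
\]

\begin{lem}\label{lem_mr}
Let $\mathcal K$ be a compact set of real square matrices all of whose eigenvalues are positive, let $0<T\le T_0$, and
let $\cA\in C^0(\T\times[0,T];\mathcal K)$. Then for $U_0\in W^{1,2}(\T)$ and $G\in L^2(\T\times(0,T))$ the problem
$U_t=\cA U_{xx}+G$, $U(\cdot,0)=U_0$, has a unique solution with $\|U\|_T<\infty$, and
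\[
\|U\|_T\le C\big(\|U_0\|_{W^{1,2}(\T)}+\|G\|_{L^2(\T\times(0,T))}\big),
\]
where $C$ depends only on $\mathcal K$, $T_0$ and a modulus of continuity of $\cA$.
\end{lem}

Local solutions can now be obtained in the usual way.

\begin{lem}\label{lem_loc}
There exist $\tm\in(0,\infty]$ and a unique strong solution of (\ref{0}) on $[0,\tm)$ with $v>0$, $\theta>0$ and
$Y\in\Sigma$, such that if $\tm<\infty$, then
\begin{equation}\label{ext}
\limsup_{t\nearrow\tm}\Big\{\|(v,u,\theta,Y)(\cdot,t)\|_{W^{1,2}(\Om)}
+\Big\|\frac1{v(\cdot,t)}\Big\|_{L^\infty(\Om)}+\Big\|\frac1{\theta(\cdot,t)}\Big\|_{L^\infty(\Om)}\Big\}=\infty .
\end{equation}
\end{lem}

\begin{proof}
For $Y$ near $\Sigma$ we extend $\kappa,D^0$ and $D^1$ as $C^2$ functions, and we evaluate $\omega$ at
$Y_+/\sum_k(Y_k)_+$. Given $\widetilde U$ with $\widetilde U(\cdot,0)=U_0:=(u_0,\theta_0,Y_0)$ and
$\|\widetilde U\|_T\le\Lambda$, where $T\le1$, we put $\widetilde v:=v_0+\int_0^t\widetilde u_x$ and solve
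\[
U_t-\cA(v_0,U_0)U_{xx}=\big(\cA(\widetilde v,\widetilde U)-\cA(v_0,U_0)\big)\widetilde U_{xx}
+\cG(\widetilde v,\widetilde U,\widetilde v_x,\widetilde U_x),\qquad U(\cdot,0)=U_0 .
\]
By interpolation,
\[
\|\widetilde U-U_0\|_{L^\infty(\T\times(0,T))}+\|\widetilde U_x\|_{L^2((0,T);L^\infty(\T))}
+\|\widetilde v-v_0\|_{L^\infty((0,T);W^{1,2}(\T))}\le CT^{1/4}\Lambda,
\]
and the corresponding estimate holds for differences. In view of Lemma \ref{lem_mr} and the form of $\cG$, the map
$\widetilde U\mapsto U$ is therefore a contraction of this set into itself if $\Lambda$ is large and $T$ is small.
Both choices depend only on an upper bound for the quantity in (\ref{ext}) at $t=0$. This yields existence and
uniqueness, and by uniqueness the parity of the data is preserved. Finally, Lemma \ref{lem_alg} (ii), with $s=d_k$ and
$\gamma$ the $k$-th unit vector, shows that $Y_k\ge0$; its proof is not affected by the extension.
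\end{proof}

From now on $(v,u,\theta,Y)$ denotes this solution. Positive constants $c$ and $C$ may change from line to line. They
may depend on the data and the coefficients, and on $\tm$ if this is finite, but not on $x$ or $t$. We write
\[
q_k(\theta):=e_k(\theta)-e_k(0),\qquad q:=\sum_kY_kq_k(\theta)\qquad\mbox{and}\qquad E:=q+\frac{u^2}2,
\]
so that $\theta/K_0\le q\le K_0\theta$ and
\begin{equation}\label{E}
E_t=\Big(\frac{\kappa\theta_x}{v}+\sigma u-\sum_k(q_k+R_k\theta)F_k\Big)_x-\sum_ke_k(0)\omega_k .
\end{equation}
Since $\io v$ and $\io(e+\frac12u^2)$ are conserved and $e-q$ is bounded, we have
\begin{equation}\label{en}
\io v=\ell:=\io v_0\qquad\mbox{and}\qquad\io E\le C\qquad\mbox{for all }t\in(0,\tm).
\end{equation}

\section{Two-sided bounds for $v$ without an entropy inequality}\label{s3}

We begin with the representation of $v$ through the primitive of $u$, which goes back to \cite{KS} and which does not
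require $R$ to be constant.

\begin{lem}\label{lem_rep}
Let
\[
\Psi(x,t):=\int_0^xu(\xi,t)\,d\xi-\frac1\ell\io v(x',t)\int_0^{x'}u(\xi,t)\,d\xi\,dx',\qquad
g(t):=\frac1\ell\io(u^2+R\theta),
\]
and $y:=ve^{-\Psi/\mu}$. Then $\Psi$ and $g$ are bounded, and in $\Om\times(0,\tm)$,
\begin{equation}\label{rep}
(\mu\ln v-\Psi)_t=p-g\qquad\mbox{and}\qquad\mu y_t+gy=R\theta e^{-\Psi/\mu}.
\end{equation}
In particular,
\begin{equation}\label{v1}
ce^{-Ct}\le v(x,t)\le C+C\int_0^t\theta(x,s)\,ds\qquad\mbox{for all }x\in\Om\mbox{ and }t\in(0,\tm).
\end{equation}
\end{lem}

\begin{proof}
Boundedness follows from (\ref{en}). We have $\partial_t\int_0^xu=\sigma-\sigma(0,t)$ and $\io v\sigma=-\io R\theta$,
and hence
\[
\frac d{dt}\io v\int_0^xu=-\io u^2-\io R\theta-\ell\sigma(0,t).
\]
Thus $\Psi_t=\sigma+g$. As $\sigma=\mu(\ln v)_t-p$, this gives (\ref{rep}), and (\ref{v1}) follows because $0\le g\le C$.
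\end{proof}

The mixing part of the entropy is dissipated by itself. We shift its argument, so as to obtain a function that is
smooth up to the boundary of $\Sigma$; a regularization with the same purpose is used in \cite{BRZ}.

\begin{lem}\label{lem_mix}
There exist a smooth function $H=H(Y)$ on $\Sigma$ and a function $\Gamma$ with $|\Gamma|\le C|Y_x|/v$ such that
\begin{equation}\label{mix}
H_t+c\,\frac{|Y_x|^2}{v}\le\Gamma_x+C|\omega|\qquad\mbox{a.e.~in }\R\times(0,\tm).
\end{equation}
In particular,
\begin{equation}\label{mix2}
\int_0^T\io\frac{|Y_x|^2}{v}\le C+C\int_0^T\io|\omega|\qquad\mbox{for all }T\in(0,\tm).
\end{equation}
\end{lem}

\begin{proof}
Let $\eps:=1/(8NK_0^4)$, $\Phi(\xi):=(\xi+\eps)\ln(\xi+\eps)$ and $H:=R\sum_k\Phi(X_k)$. The derivative of $H$ with
respect to the variable $R_kY_k$ is
\[
H_k=\Phi'(X_k)+\sum_l\big(\Phi(X_l)-X_l\Phi'(X_l)\big).
\]
With $\Gamma:=-\sum_kH_kR_kF_k$ we thus have $H_t=\Gamma_x+\sum_kH_{kx}R_kF_k+\sum_kH_kR_k\omega_k$. Here
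\[
H_{kx}=\frac{X_{kx}}{X_k+\eps}-\sum_l\frac{X_lX_{lx}}{X_l+\eps}
=\frac{X_{kx}}{X_k+\eps}+\sum_l\frac{\eps X_{lx}}{X_l+\eps}.
\]
The first expression shows that $\sum_kX_kH_{kx}=0$, so that $V$ does not contribute. Writing
$I:=\sum_kX_{kx}^2/(X_k+\eps)$, from the second expression and the Cauchy--Schwarz inequality we get
\[
-v\sum_kH_{kx}R_kF_k=\sum_k\frac{D_kX_{kx}^2}{X_k+\eps}+\sum_kD_kX_{kx}\sum_l\frac{\eps X_{lx}}{X_l+\eps}
\ge\Big(\frac1{K_0}-K_0\sqrt{2N\eps}\Big)I=\frac I{2K_0}.
\]
As $I\ge\frac12|X_x|^2$, this proves (\ref{mix}), and integration over $\T\times(0,T)$ gives (\ref{mix2}).
\end{proof}

For the thermal part we let $S:=\sum_kY_kS_k(\theta)$, where $S_k(\theta):=\int_1^\theta e_k'(\xi)\,d\xi/\xi$, and
\[
\cD(t):=\io\Big(\frac{\theta_x^2}{v\theta^2}+\frac{u_x^2}{v\theta}\Big).
\]
By (\ref{en}), both $\io S$ and $\io\ln v$ are bounded from above. Moreover, by the Cauchy--Schwarz inequality,
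\begin{equation}\label{oscth}
\big(\osc_\Om\ln\theta\big)^2\le\ell\cD\qquad\mbox{and}\qquad
\big(\osc_\Om\sqrt\theta\big)^2+\|u\|_{L^\infty(\Om)}^2\le\cD\io v\theta\le C\cD\|v\|_{L^\infty(\Om)}.
\end{equation}

\begin{lem}\label{lem_ent}
For each constant $\overline R\ge0$ and a.e.~$t\in(0,\tm)$,
\begin{equation}\label{ent}
c\cD\le\frac d{dt}\io(S+\overline R\ln v)+C\io(R-\overline R)^2\frac\theta v+C\io\frac{|Y_x|^2}v
+C\io|\omega|\Big(1+\frac1\theta+|\ln\theta|\Big).
\end{equation}
\end{lem}

\begin{proof}
Using the equations for $Y$ and (\ref{temp}), and integrating by parts, we find that
\[
\frac d{dt}\io(S+\overline R\ln v)=\io\Big\{\frac{\kappa\theta_x^2}{v\theta^2}+\frac{\mu u_x^2}{v\theta}
-(R-\overline R)\frac{u_x}v-\frac{J\theta_x}\theta+\sum_k\Big(S_k-\frac{e_k}\theta\Big)\omega_k\Big\}.
\]
Since $|J|\le C|Y_x|/v$, $|S_k|\le K_0|\ln\theta|$ and $|e_k|\le C(1+\theta)$, Young's inequality gives (\ref{ent}).
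\end{proof}

On bounded time intervals, the lower bound in (\ref{v1}) controls all error terms.

\begin{lem}\label{lem_v}
If $\tm<\infty$, then
\begin{equation}\label{H}
\sup_{\Om\times(0,\tm)}\Big(v+\frac1v\Big)+\int_0^{\tm}\io|\omega|^2<\infty
\end{equation}
and
\begin{equation}\label{diss}
\int_0^{\tm}\cD+\int_0^{\tm}\io|Y_x|^2<\infty .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{v1}) we have $v\ge c$, so that $|\omega|\le C\theta$ by (\ref{om}). Due to (\ref{en}), therefore,
$\io\theta/v$ and the right-hand side of (\ref{mix2}) are bounded. Since $\min_{\bom}\theta\le C$, the first inequality
in (\ref{oscth}) shows that the last integral in (\ref{ent}) is at most
\[
C+C\io\theta(\ln\theta)_+\le C+C\sqrt{\cD}.
\]
Integrating (\ref{ent}) with $\overline R=0$, we infer that $\int_0^{\tm}\cD<\infty$. Next, (\ref{oscth}) yields
\begin{equation}\label{thmax}
\|\theta\|_{L^\infty(\Om)}\le C+C\cD\|v\|_{L^\infty(\Om)},
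\end{equation}
so that $v$ is bounded by (\ref{v1}) and Gronwall's lemma. Now (\ref{diss}) follows from (\ref{mix2}), and
$\io|\omega|^2\le C\|\theta\|_{L^\infty(\Om)}\le C+C\cD$ is integrable over $(0,\tm)$.
\end{proof}

\section{Uniform continuity of $Y$ via a family of scalar equations}\label{s4}

In this section and the next we assume only (\ref{H}), and we allow $\tm=\infty$. We write
$Q_r(x_0,t_0):=(x_0-r,x_0+r)\times(t_0-r^2,t_0]$. The first three lemmata do not refer to (\ref{0}), and in these
$Q_r:=Q_r(0,0)$.

\begin{defi}\label{defS}
For $K\ge1$, let $\cS(K)$ be the set of all $z\in C^0(\overline{Q_1})$ with $z_t,z_x,z_{xx}\in L^2(Q_1)$ which solve
an equation $z_t=(az_x+bz)_x+f$ in $Q_1$ in the sense of distributions, where $a$, $b$ and $f$ are measurable and
\[
\frac1K\le a\le K,\qquad\iint_{Q_\rho}b^2\le K\rho\quad\mbox{for all }\rho\in(0,1],\qquad\iint_{Q_1}f^2\le1 .
\]
\end{defi}

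This class is invariant under multiplication by numbers from $[-1,1]$, and under the rescalings
$z\mapsto z(\rho x,\rho^2t)$ with $\rho\in(0,1]$.

In the following version of De Giorgi's lemma, the function $w$ need not solve any equation. Instead, each of its level
sets is the zero set of a member of $\cS(K)$. The flux $bz$ vanishes on that set, and this is why no smallness of $b$
is needed.

\begin{lem}\label{lem_dg}
For each $K\ge1$ there exists $\nu=\nu(K)\in(0,1)$ with the following property. Let $w\in C^0(\overline{Q_1})$ satisfy
$w\le1$, and suppose that for each $\tau\in[0,\frac12]$ there is a function $\chi^\tau$ such that $1\le\chi^\tau\le K$
and $z^\tau:=\chi^\tau\cdot(w-\tau)\in\cS(K)$. If $|\{w>0\}\cap Q_1|\le\nu$, then $w\le\frac12$ in $Q_{1/2}$.
\end{lem}

\begin{proof}
All constants in this proof depend on $K$ only. As $z^\tau\le K$, testing the equation for $z^\tau$ with
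$\vp^2z^\tau_+$ for a fixed cut-off function $\vp$ shows that
\begin{equation}\label{dg1}
\iint_{Q_{3/4}}|(z^\tau_+)_x|^2\le C\qquad\mbox{for all }\tau\in[0,\tfrac12].
\end{equation}
For $n\ge0$ let $\tau_n:=\frac12(1-2^{-n})$, $\rho_n:=\frac12+2^{-n-2}$ and $A_n:=\{w>\tau_n\}\cap Q_{\rho_n}$.
We fix $n$ and take a smooth function $\vp:Q_1\to[0,1]$ which equals $1$ in $Q_{\rho_{n+1}}$, vanishes outside
$Q_{\rho_n}$, and satisfies $|\vp_t|+\vp_x^2\le C4^n$. Given an integer $L\ge1$, we put $\eps:=2^{-n-2}/L$ and,
for $i\in\{0,\dots,L-1\}$,
\[
\xi_i:=\tau_n+i\eps,\qquad z_i:=z^{\xi_i},\qquad T_i:=\min\{(z_i)_+,\eps\},\qquad
\Theta_i:=\int_0^{z_i}\min\{\zeta_+,\eps\}\,d\zeta .
\]
Let $a_i,b_i$ and $f_i$ be the coefficients in the equation for $z_i$. Testing this equation with $\vp^2T_i$ gives
\[
\frac d{dt}\int\vp^2\Theta_i+\int a_i\vp^2T_{ix}^2
=-\int\vp^2b_iz_iT_{ix}+\int\Big\{2\vp\vp_t\Theta_i-2\vp\vp_xT_i(a_iz_{ix}+b_iz_i)+\vp^2f_iT_i\Big\}.
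\]
Since $T_{ix}=0$ a.e.~outside $\{0<z_i<\eps\}$, we have
$|b_iz_iT_{ix}|\le\frac1{2K}T_{ix}^2+\frac K2\eps^2b_i^2$. The expression in braces vanishes outside $A_n$, and
because of $T_i\le\eps$ and $\Theta_i\le K\eps$ its modulus is at most
$C4^n\eps\,(1+|((z_i)_+)_x|+|b_i|+|f_i|)$. By (\ref{dg1}) and the Cauchy--Schwarz inequality, therefore,
\begin{equation}\label{dg2}
\sup_t\int\vp^2\Theta_i+\iint\vp^2T_{ix}^2\le C\eps^2+C4^n\eps|A_n|^{1/2}.
\end{equation}

Now let $W:=\sum_iT_i$. As $\chi^\tau\ge1$, the set $\{0<z_i<\eps\}$ is contained in $\{\xi_i<w<\xi_i+\eps\}$.
These sets are disjoint, and hence $W_x^2=\sum_iT_{ix}^2$ a.e. Moreover, $0\le W\le2^{-n-2}$, with $W=0$ on
$\{w\le\tau_n\}$ and $W=2^{-n-2}$ on $\{w\ge\tau_{n+1}\}$. At a point where $w>\tau_n$, let $j$ be the largest index
with $\xi_j<w$. For $i<j$ we then have $z_i\ge(j-i)\eps$, so that $T_i=\eps$ and $\Theta_i\ge(j-i-\frac12)\eps^2$.
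Consequently, $W=j\eps+T_j$ and
\[
\sum_i\Theta_i\ge\frac{j^2\eps^2}2+\frac{T_j^2}2\ge\frac{W^2}4 .
\]
Summing (\ref{dg2}) over $i$ and using $L\eps\le1$, we see that $\psi:=\vp W$ satisfies
\[
\sup_t\int\psi^2+\iint\psi_x^2\le C\eps+C4^n|A_n|^{1/2}.
\]
In one space dimension we have $\int\psi^6\le4(\int\psi^2)^2\int\psi_x^2$, and thus
\[
2^{-6(n+2)}|A_{n+1}|\le\iint\psi^6\le C\big(\eps+4^n|A_n|^{1/2}\big)^3 .
\]
Letting $L\to\infty$, we arrive at $|A_{n+1}|\le C2^{12n}|A_n|^{3/2}$. If $|A_0|\le\nu$ with $\nu=\nu(K)$ small
enough, then $|A_n|\le\nu2^{-24n}$ by induction, and the claim follows.
\end{proof}

The smallness hypothesis will be verified by a logarithmic estimate of Moser type (\cite{moser}). It is essential that
the constant does not depend on $M$.

\begin{lem}\label{lem_log}
Let $K\ge1$, $\beta\in(0,1)$, $\nu\in(0,\frac14]$ and $\rho:=\sqrt{\nu/2}$. There exists $C=C(K,\beta,\nu)$ such that
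if $M\ge1$ and $z\in\cS(K)$ satisfy $1\le z\le M$ and $|\{z\ge\beta M\}\cap Q_{1/2}|\ge\nu$, then
\[
\iint_{Q_\rho}\ln\frac Mz\le C .
\]
\end{lem}

\begin{proof}
Let $h:=\ln\frac Mz\ge0$. We fix a nonnegative $\vp\in C_0^\infty((-1,1))$ which is constant on $[-\frac12,\frac12]$,
nonincreasing in $|x|$, and such that $\int\vp^2=1$, and we put $\Lambda(t):=\int\vp^2h(\cdot,t)$. Testing with
$-\vp^2/z$ yields
\[
\Lambda'=\int(b-ah_x)(2\vp\vp_x+\vp^2h_x)-\int\frac{\vp^2f}z\le-\frac1{2K}\int\vp^2h_x^2+k(t),
\]
where $k:=C(1+\int b^2+\int|f|)$ satisfies $\int_{-1}^0k\le C$. Let $\mathcal T$ be the set of all
$t\in(-\frac14,0)$ such that $z(x_1,t)\ge\beta M$ for some $x_1\in[-\frac12,\frac12]$. Then $|\mathcal T|\ge\nu$.
For such $t$ and $x_1$, the shape of $\vp$ implies that $\vp(x)|h(x,t)-h(x_1,t)|\le\int\vp|h_x|$ for all $x$, and hence
\[
\Lambda(t)\le\ln\frac1\beta+C\Big(\int\vp^2h_x^2\Big)^{1/2}.
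\]
Therefore $\widetilde\Lambda(t):=\Lambda(t)-\ln\frac1\beta-\int_{-1}^tk$ is nonincreasing, and
$\widetilde\Lambda'\le-c\widetilde\Lambda_+^2$ a.e.~on $\mathcal T$. Since $|\mathcal T\cap(-1,-\rho^2)|\ge\frac\nu2$,
it follows that $\widetilde\Lambda\le\frac2{c\nu}$ on $(-\rho^2,0)$, whatever its initial value. Thus $\Lambda\le C$
on this interval.
\end{proof}

Together, the two lemmata reduce any oscillation above a given threshold by a fixed amount.

\begin{lem}\label{lem_osc}
For $K\ge1$ and $\Delta_0\in(0,1)$ there exist $\eta\in(0,\frac{\Delta_0}{4N})$ and $\rho\in(0,\frac14)$ with the
following property. Let $w\in C^0(\overline{Q_1})$ have minimum $w^-$ and maximum $w^+\ge w^-+\Delta_0$. Suppose that
\begin{equation}\label{lev}
\mbox{for all }s\in\Big[w^-+\frac{\Delta_0}4,\,w^+-\eta\Big],\quad\mbox{and for one }s\in[w^++\eta,\,w^++4N\eta],
\end{equation}
there is a function $\chi^s$ such that $1\le\chi^s\le K$ and $\frac1\eta\chi^s\cdot(w-s)\in\cS(K)$. Then
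\[
\osc_{Q_\rho}w\le\osc_{Q_1}w-\eta .
\]
\end{lem}

\begin{proof}
Let $\Delta:=w^+-w^-$, take $\nu=\nu(K)$ from Lemma \ref{lem_dg}, and put $\rho_1:=\sqrt\nu/4$ and $\rho:=\rho_1/2$.

Suppose first that $|\{w<w^-+\frac\Delta2\}\cap Q_{1/2}|\le\frac\nu8$. After rescaling $Q_{1/2}$ to $Q_1$, we apply
Lemma \ref{lem_dg} to $\frac2\Delta(w^-+\frac\Delta2-w)$. The levels $\tau\in[0,\frac12]$ correspond to
$s\in[w^-+\frac\Delta4,w^-+\frac\Delta2]$, which are covered by (\ref{lev}). We obtain
$w\ge w^-+\frac\Delta4\ge w^-+\eta$ in $Q_{1/4}$.

In the opposite case, let $s$ be the level above $w^+$ from (\ref{lev}), and let $z:=\frac1\eta\chi^s\cdot(s-w)$.
Then $1\le z\le M:=2K\Delta/\eta$, and $z\ge\frac M{4K}$ on a subset of $Q_{1/2}$ of measure at least $\frac\nu8$.
On $\{w>w^+-2\eta\}$ we have $z\le(4N+2)K$. Lemma \ref{lem_log} therefore shows that
\[
|\{w>w^+-2\eta\}\cap Q_{\rho_1}|\cdot\ln\frac{\Delta_0}{(2N+1)\eta}\le C(K).
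\]
We fix $\eta=\eta(K,\Delta_0)$ so small that this measure is at most $\nu\rho_1^3$. After rescaling $Q_{\rho_1}$ to
$Q_1$, we apply Lemma \ref{lem_dg} to $\frac1{2\eta}(w-w^++2\eta)$, now with the levels $s\in[w^+-2\eta,w^+-\eta]$.
This gives $w\le w^+-\eta$ in $Q_\rho$.
\end{proof}

We return to (\ref{0}). Let $t_\star:=\frac12\min\{1,\tm\}$ and $r_\star:=\frac12\sqrt{t_\star}$. The solution is
uniformly continuous on $\R\times[0,t_\star]$, and so from now on $Q_r$ stands for $Q_r(x_0,t_0)$ with arbitrary
$x_0\in\R$, $t_0\in[t_\star,\tm)$ and $r\le r_\star$. All constants are independent of $x_0$, $t_0$ and $r$.

\begin{lem}\label{lem_cacc}
If (\ref{H}) holds, then $\iint_{Q_r}|Y_x|^2\le Cr$.
\end{lem}

\begin{proof}
We multiply (\ref{mix}) by $\vp^2$, where $\vp=1$ in $Q_r$, $\vp$ vanishes near the parabolic boundary of $Q_{2r}$, and
$|\vp_t|+\vp_x^2\le Cr^{-2}$. As $H$, $v$ and $1/v$ are bounded, Young's inequality leads to
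$\iint\vp^2|Y_x|^2\le Cr+C\iint_{Q_{2r}}|\omega|\le Cr+Cr^{3/2}$.
\end{proof}

To find functions to which Lemma \ref{lem_osc} applies, let $\delta_1<\dots<\delta_m$ be the distinct values among the
$d_k$, and put
\[
Z_i:=\sum_{k:\,d_k=\delta_i}X_k\qquad\mbox{and}\qquad P(s):=R\sum_{i=1}^mZ_i\prod_{l\ne i}(s-\delta_l).
\]
If all $Z_i$ are positive, then $P(\delta_1),\dots,P(\delta_m)$ alternate in sign. By continuity of the roots of a
polynomial, it follows that on all of $\Sigma$,
\begin{equation}\label{roots}
P(s)=R\prod_{j=1}^{m-1}(s-\lambda_j)\quad\mbox{with }\lambda_j\in[\delta_j,\delta_{j+1}],\qquad\mbox{and}\qquad
Z_i=\frac{\prod_j(\delta_i-\lambda_j)}{\prod_{l\ne i}(\delta_i-\delta_l)},
\end{equation}
where the $\lambda_j$ are continuous functions of $Y$. These roots are the spectral coordinates used in
\cite{bothe_add} and \cite{bothe_darken}, where a De Giorgi argument of a different design is carried out for them and
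where species with equal $d_k$ are grouped in the same way. Coordinates with affine level sets are classical for
hyperbolic systems (\cite{temple}). We have no lower bound for the $Y_k$, so that neighboring roots may coincide, and
we never differentiate them.

Condition (\ref{adm}) holds for $\gamma_k=\prod_{l:\,\delta_l\ne d_k}(s-\delta_l)$. It also holds if $s=\delta_i$ and
$\gamma_k=0$ whenever $d_k\ne\delta_i$. Hence Lemma \ref{lem_alg} (ii) applies to
\begin{equation}\label{fam}
z=P(s),\quad s\in[0,1+s_0],\qquad\mbox{and to}\qquad z=R\,(X_k-\xi Z_i),\quad d_k=\delta_i,\ \xi\in[0,2].
\end{equation}

\begin{lem}\label{lem_cont}
If (\ref{H}) holds, then $Y$ is uniformly continuous in $\R\times[0,\tm)$.
\end{lem}

\begin{proof}
For the functions in (\ref{fam}) we have $c\le a\le C$, $|b|\le C|Y_x|$ and $|f|\le C|\omega|$ in (\ref{z}).
Rescaling $Q_r$ to the unit cylinder replaces $b$ by $rb$ and $f$ by $r^2f$. By Lemma \ref{lem_cacc} and (\ref{H}),
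there is thus $K_1\ge1$ such that for all these $z$ and all $\Lambda\in\R$,
\begin{equation}\label{resc}
\big((x,t)\mapsto\Lambda z(x_0+rx,t_0+r^2t)\big)\in\cS(K_1)\qquad\mbox{whenever }K_1\Lambda^2r\le1 .
\end{equation}

{\em Step 1. The roots.} We argue by descending induction. Let $j\in\{1,\dots,m-1\}$, and suppose that $\lambda_i$ is
uniformly continuous for all $i>j$. Given $\Delta_0\in(0,s_0)$, we take $\eta$ and $\rho$ from Lemma \ref{lem_osc} for
\[
K:=\max\Big\{K_1,\ \frac{\max_kR_k}{\min_kR_k}\Big(\frac8{\Delta_0}\Big)^N\Big\}.
\]
We then choose $r_1\le r_\star$ such that $K_1r_1\le(\eta^{N+1}\min_kR_k)^2$, and such that
$\osc_{Q_{r_1}}\lambda_i\le\eta$ for all $i>j$ and all $(x_0,t_0)$.

Let $r\le r_1$, and suppose that the extremal values $w^\pm$ of $w:=\lambda_j$ in $\overline{Q_r}$ satisfy
$w^+-w^-\ge\Delta_0$. The points at distance less than $\eta$ from one of the intervals $\lambda_i(\overline{Q_r})$,
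$i>j$, form a set of measure at most $3N\eta<(4N-1)\eta$. We can hence select a level in $[w^++\eta,w^++4N\eta]$
outside this set. The levels $s\le w^+-\eta$ also lie outside it, because $\lambda_i\ge\delta_{j+1}\ge w^+$ for $i>j$.
For $i<j$ we have $\lambda_i\le\delta_j\le w^-$. Thus all levels $s$ in (\ref{lev}) belong to $[0,1+s_0]$, and in
$\overline{Q_r}$ they satisfy
\[
\frac{\Delta_0}4\le s-\lambda_i\le2\quad\mbox{for }i<j,\qquad
\eta\le\min|s-\lambda_i|\le\max|s-\lambda_i|\le2\min|s-\lambda_i|\quad\mbox{for }i>j .
\]
By (\ref{roots}), we can therefore write $P(s)=c_s\chi^s\cdot(w-s)$ in $\overline{Q_r}$, where $1\le\chi^s\le K$ and
$c_s$ is a constant with $|c_s|\ge\eta^N\min_kR_k$. Using (\ref{resc}) with $\Lambda=1/(\eta c_s)$, we may apply
Lemma \ref{lem_osc} to obtain $\osc_{Q_{\rho r}}\lambda_j\le\osc_{Q_r}\lambda_j-\eta$. As $0\le\lambda_j\le1$,
iteration shows that
\[
\osc_{Q_{\rho^nr_1}}\lambda_j<\Delta_0\qquad\mbox{for all integers }n\ge1/\eta .
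\]
Since $\rho$, $\eta$ and $r_1$ do not depend on $(x_0,t_0)$, the function $\lambda_j$ is uniformly continuous. This
completes the induction, and by (\ref{roots}) all $Z_i$ are uniformly continuous.

{\em Step 2. Species with equal diffusivities.} Let $d_k=\delta_i$ and $\Delta_0\in(0,1)$, and choose $r_2\le r_\star$
such that $\osc_{Q_{r_2}}Z_i\le\Delta_0$ for all $(x_0,t_0)$. If $Z_i\le2\Delta_0$ in $Q_{r_2}$, then
$\osc_{Q_{r_2}}X_k\le2\Delta_0$. Otherwise $Z_i\ge\Delta_0$ in $\overline{Q_{r_2}}$, and $w:=X_k/Z_i\in[0,1]$ satisfies
$R(X_k-\xi Z_i)=RZ_i\cdot(w-\xi)$, where $\Delta_0\min_lR_l\le RZ_i\le\max_lR_l$. By (\ref{resc}), Lemma \ref{lem_osc}
can then be iterated as in Step 1. This provides $r_3\le r_2$, independent of $(x_0,t_0)$, such that
$\osc_{Q_{r_3}}w<\Delta_0$, and hence $\osc_{Q_{r_3}}X_k\le2\Delta_0$. Thus $X$, and with it $Y$, is uniformly
continuous.
\end{proof}

\section{H\"older estimates and an upper bound for $\theta$}\label{s5}

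We next need a perturbative consequence of the De Giorgi--Nash theorem. The mean value of $w$ over $Q_r$ is denoted by
$(w)_r$.

\begin{lem}\label{lem_camp}
For each $K\ge1$ there exist $\alpha\in(0,\frac12)$, $\eps_0>0$ and $C>0$ with the following property. Let
$w=(w_1,\dots,w_n)$ be a weak solution of
\[
w_{it}=(a_iw_{ix}+G_i)_x+f_i\quad\mbox{in }Q_{r_0},\qquad i\in\{1,\dots,n\},
\]
with measurable $a_i$ such that $\frac1K\le a_i\le K$, and suppose that for some $\Lambda\ge0$,
\[
\iint_{Q_r}\big(|G|^2+r^2|f|^2\big)\le\eps_0\iint_{Q_r}|w_x|^2+\Lambda\Big(\frac r{r_0}\Big)^{1+2\alpha}
\qquad\mbox{for all }r\le r_0 .
\]
Then
\[
\iint_{Q_r}|w_x|^2+\frac1{r^2}\iint_{Q_r}|w-(w)_r|^2
\le C\Big(\Lambda+\iint_{Q_{r_0}}|w_x|^2\Big)\Big(\frac r{r_0}\Big)^{1+2\alpha}\qquad\mbox{for all }r\le r_0 .
\]
\end{lem}

\begin{proof}
Poincar\'e's inequality in $x$, together with the equation for a weighted spatial mean of $w$, gives
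\begin{equation}\label{poin}
\iint_{Q_r}|w-(w)_r|^2\le Cr^2\iint_{Q_r}\big(|w_x|^2+|G|^2+r^2|f|^2\big).
\end{equation}
In $Q_r$ we write $w=\widehat w+\widetilde w$, where $\widetilde w$ solves the same equations and vanishes on the
parabolic boundary. Then $\iint_{Q_r}|\widetilde w_x|^2\le C\iint_{Q_r}(|G|^2+r^2|f|^2)$. Each component of $\widehat w$
solves a homogeneous scalar equation. Caccioppoli's inequality, the De Giorgi--Nash estimate with exponent
$\alpha_0=\alpha_0(K)$ (\cite[Chapter III]{LSU}) and (\ref{poin}) for $\widehat w$ show that for $\rho\le r/4$,
\[
\iint_{Q_\rho}\widehat w_{ix}^2\le C\rho\big(\osc_{Q_{2\rho}}\widehat w_i\big)^2
\le C\Big(\frac\rho r\Big)^{1+2\alpha_0}\iint_{Q_r}\widehat w_{ix}^2 .
\]
We fix $\alpha<\min\{\alpha_0,\frac12\}$. For $\phi(r):=\iint_{Q_r}|w_x|^2$ and $\rho\le r\le r_0$ we then have
\[
\phi(\rho)\le C\Big\{\Big(\frac\rho r\Big)^{1+2\alpha_0}+\eps_0\Big\}\phi(r)+C\Lambda\Big(\frac r{r_0}\Big)^{1+2\alpha}.
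\]
If $\eps_0$ is small, the bound for $\phi$ follows from the iteration lemma \cite[Chapter III, Lemma 2.1]{giaquinta},
and the remaining bound follows from (\ref{poin}).
\end{proof}

Assuming (\ref{H}), we fix $K$ such that $\frac\mu v$, $\frac\kappa{c_vv}$ and $\frac{D(s)}{vR}$, $s\in[0,1]$, take
values in $[\frac1K,K]$, and we let $\alpha$ and $\eps_0$ be the corresponding numbers. The continuity of $Y$ now
improves Lemma \ref{lem_cacc} by a power of $r$.

\begin{lem}\label{lem_morrey}
If (\ref{H}) holds, then $\iint_{Q_r}|Y_x|^2\le Cr^{1+2\alpha}$.
\end{lem}

\begin{proof}
Let $Y^0:=Y(x_0,t_0)$. As $B(Y^0)$ has real eigenvalues $s_i\in[0,1]$, it is triangular in some orthonormal basis of
$\mathcal H$. Multiplying the basis vectors by successive powers of $\eps\in(0,1)$, we obtain an isomorphism
$\mathcal L:\mathcal H\to\R^{N-1}$ such that
\[
|\mathcal LB(Y^0)\mathcal L^{-1}-{\rm diag}(s_i)|\le C\eps\qquad\mbox{and}\qquad
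|\mathcal L|+|\mathcal L^{-1}|\le C(\eps),
\]
uniformly with respect to $Y^0\in\Sigma$. By (\ref{B}), $w:=\mathcal L(Y-Y^0)$ solves
\[
w_{it}=\Big(\frac{D(s_i)}{vR}w_{ix}+G_i\Big)_x+(\mathcal L\omega)_i,\qquad
|G|\le\big(C\eps+C(\eps)|Y-Y^0|\big)|w_x| .
\]
Choosing first $\eps$ and then, by Lemma \ref{lem_cont}, a radius $r_0\le r_\star$ independent of $(x_0,t_0)$, we
achieve that $|G|^2\le\eps_0|w_x|^2$ in $Q_{r_0}$. Since $r^2\iint_{Q_r}|\mathcal L\omega|^2\le Cr^2$ by (\ref{H}),
the claim follows from Lemma \ref{lem_camp} and Lemma \ref{lem_cacc}.
\end{proof}

We can now treat (\ref{E}) as a linear equation whose data are estimated by $\sup E$, and close the argument by means of
(\ref{en}). A loop between a linear parabolic estimate and the $L^1$ bound for the temperature is also used in
\cite{winkler} for one-dimensional thermoviscoelasticity. Here we carry it out in H\"older norms, on the length scale
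$(\sup E)^{-1/2}$.

\begin{lem}\label{lem_theta}
If (\ref{H}) holds, then $u$ and $\theta$ are bounded and uniformly continuous in $\R\times[0,\tm)$.
\end{lem}

\begin{proof}
Let $T\in(t_\star,\tm)$, let $M\ge r_\star^{-2}$ be such that $E\le M$ in $\R\times[0,T]$, and put $r_0:=M^{-1/2}$.
We consider cylinders with $t_0\in[t_\star,T]$. The constants below do not depend on $T$ or $M$.

We have $u_t=(\frac\mu vu_x-p)_x$ with $u^2\le2M$ and $p\le CM$. Caccioppoli's inequality in $Q_{2r_0}$ gives
\[
\iint_{Q_{r_0}}u_x^2\le C(Mr_0+M^2r_0^3)\le CMr_0,
\]
and $\iint_{Q_r}p^2\le CMr_0(r/r_0)^3$. By Lemma \ref{lem_camp}, therefore,
\begin{equation}\label{uh}
\iint_{Q_r}u_x^2+\frac1{r^2}\iint_{Q_r}|u-(u)_r|^2\le CMr_0\Big(\frac r{r_0}\Big)^{1+2\alpha}
\qquad\mbox{for all }r\le r_0 .
\end{equation}
As $c_v\theta_x=E_x-uu_x-\sum_kq_kY_{kx}$, equation (\ref{E}) can be written as
\[
E_t=\Big(\frac\kappa{c_vv}E_x+G\Big)_x+f,\qquad
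|G|\le C\big(M|Y_x|+M^{1/2}|u_x|+M^{3/2}\big),\quad|f|\le C|\omega| .
\]
From Lemma \ref{lem_morrey}, (\ref{uh}) and (\ref{H}) we obtain
\[
\iint_{Q_r}(G^2+r^2f^2)\le CM^2r_0\Big(\frac r{r_0}\Big)^{1+2\alpha}\qquad\mbox{for all }r\le r_0 .
\]
Caccioppoli's inequality in $Q_{r_0}$ thus yields $\iint_{Q_{r_0/2}}E_x^2\le CM^2r_0$, and Lemma \ref{lem_camp} shows
that
\begin{equation}\label{Eh}
\frac1{r^3}\iint_{Q_r}|E-(E)_r|^2\le CM^2\Big(\frac r{r_0}\Big)^{2\alpha}\qquad\mbox{for all }r\le\frac{r_0}2 .
\end{equation}
By Campanato's characterization of H\"older continuity, and since $0\le E\le M$, this implies that
\begin{equation}\label{Eh2}
|E(x,t)-E(x',t')|\le CM\Big(\frac{|x-x'|+|t-t'|^{1/2}}{r_0}\Big)^\alpha
\qquad\mbox{for all }x,x'\in\R\mbox{ and }t,t'\in[t_\star,T].
\end{equation}

Suppose now that $M:=\max_{\R\times[0,T]}E$ exceeds both $r_\star^{-2}$ and $\max_{\R\times[0,t_\star]}E$. Then $M$ is
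attained at some time $t_0\in(t_\star,T]$, and by (\ref{Eh2}) we have $E(\cdot,t_0)\ge\frac M2$ on an interval of length
$cr_0$. Hence $cM^{1/2}\le\io E(\cdot,t_0)\le C$ by (\ref{en}). Thus $E$ is bounded in $\R\times[0,\tm)$, and the above
estimates hold with one $M$ for all $T$. Now (\ref{uh}) and (\ref{Eh2}) show that $u$ and $E$ are uniformly continuous.
Finally, $\theta$ is determined by $\sum_kY_kq_k(\theta)=E-\frac12u^2$, where $q_k'\ge1/K_0$, so that its uniform
continuity follows from Lemma \ref{lem_cont}.
\end{proof}

\section{Bounds in $W^{1,2}$ and positivity of $\theta$. Proof of Theorem \ref{theo1}}\label{s6}

Once the gradient of $v$ has been estimated, the coefficients in (\ref{U}) are uniformly continuous, and maximal
regularity can be applied to the full system.

\begin{lem}\label{lem_h1}
If $\tm<\infty$, then $\sup_{t<\tm}\|v(\cdot,t)\|_{W^{1,2}(\Om)}+\sup_{T<\tm}\|U\|_T<\infty$.
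\end{lem}

\begin{proof}
By Lemma \ref{lem_v}, the results of Sections \ref{s4} and \ref{s5} are available. As $v$ and $\theta$ are bounded,
(\ref{diss}) shows that $U_x\in L^2(\Om\times(0,\tm))$. The function $\zeta:=\mu v_x/v-u$ satisfies
\[
\zeta_t=p_x=\frac{(R\theta)_x}v-\frac p\mu(\zeta+u),
\]
so that $\|v_x(\cdot,t)\|_{L^2(\Om)}\le C$ by Gronwall's lemma. Since also $v_t=u_x\in L^2(\Om\times(0,\tm))$, the
function $v$ is uniformly continuous. Moreover, $(v,\theta,Y)$ remains in a compact subset of $\mathcal O$. By
Lemma \ref{lem_cont} and Lemma \ref{lem_theta}, we may hence apply Lemma \ref{lem_mr} to (\ref{U}) with a constant
independent of $T<\tm$. In view of (\ref{G}), this gives
\begin{equation}\label{mr}
\|U\|_T^2\le C+C\int_0^T\Big(\|U_x\|_{L^4(\T)}^4+\|U_x\|_{L^\infty(\T)}^2\Big).
\end{equation}
As $U$ is bounded, we have $\|U_x\|_{L^\infty(\T)}^2\le C\|U_{xx}\|_{L^2(\T)}^{3/2}$. Next, let $U^\delta$ be a
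mollification of $U$ in $x$. Applying the inequality
$\|\psi_x\|_{L^4(\T)}^4\le9\|\psi\|_{L^\infty(\T)}^2\|\psi_{xx}\|_{L^2(\T)}^2$ to the components of $U-U^\delta$, we get
\[
\|U_x\|_{L^4(\T)}^4\le C\|U-U^\delta\|_{L^\infty(\T)}^2\|U_{xx}\|_{L^2(\T)}^2+C(\delta).
\]
Here $\|U-U^\delta\|_{L^\infty(\T)}\to0$ as $\delta\searrow0$, uniformly in $t$. For small $\delta$, the right-hand side
of (\ref{mr}) is therefore at most $\frac12\|U\|_T^2+C$.
\end{proof}

It remains to keep the temperature away from zero.

\begin{lem}\label{lem_pos}
If $\tm<\infty$, then $\inf_{\Om\times(0,\tm)}\theta>0$.
\end{lem}

\begin{proof}
Subtracting the balance of kinetic energy from (\ref{E}) and using $c_v\theta_x=q_x-\sum_kq_kY_{kx}$, we see that
\[
q_t=\Big(\frac\kappa{c_vv}q_x+bq\Big)_x+\sigma u_x-\sum_ke_k(0)\omega_k\qquad\mbox{with }|b|\le C|Y_x| .
\]
We have $\sigma u_x\ge-\frac{R^2\theta^2}{4\mu v}\ge-Cq$ and $|\omega|\le Cq$. Testing with $-2q^{-3}$ and using Young's
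inequality thus yields
\[
\frac d{dt}\io q^{-2}\le C\big(1+\|Y_x\|_{L^\infty(\Om)}^2\big)\io q^{-2}.
\]
By Lemma \ref{lem_h1} the coefficient is integrable over $(0,\tm)$, so that $\io\theta^{-2}\le C$. Hence
$\max_{\bom}\theta\ge c$, and $\osc_\Om\ln\theta\le\|\theta_x\|_{L^2(\Om)}\|\theta^{-1}\|_{L^2(\Om)}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
If $\tm$ were finite, then Lemma \ref{lem_v}, Lemma \ref{lem_h1} and Lemma \ref{lem_pos} would contradict (\ref{ext}).
The solution from Lemma \ref{lem_loc} is therefore global.
\end{proof}

\section{Stabilization of inert mixtures. Proof of Theorem \ref{theo2}}\label{s7}

In this section $\omega\equiv0$, and we know that $\tm=\infty$. The integrals $\io Y=\overline Y$ and $\io E>0$ are
conserved. To use (\ref{ent}) on the whole time axis, we have to show that $R$ approaches a constant sufficiently fast,
and we have to do so before any uniform bound for $v$ is available.

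\begin{lem}\label{lem_Y}
The nonincreasing function $\phi(t):=\sup_{s\ge t}\|Y(\cdot,s)-\overline Y\|_{L^\infty(\Om)}^2$ belongs to
$L^1((0,\infty))$.
\end{lem}

\begin{proof}
Since $\|Y-\overline Y\|_{L^\infty(\Om)}^2\le\ell\io|Y_x|^2/v$, by (\ref{mix2}) it suffices to show that
\begin{equation}\label{stab}
\|Y(\cdot,t)-\overline Y\|_{L^\infty(\Om)}\le C\eps\quad\mbox{for all }t\ge t_0\ge0,\qquad
\mbox{where }\eps:=\|Y(\cdot,t_0)-\overline Y\|_{L^\infty(\Om)} .
\end{equation}
Species with $\overline Y_k=0$ vanish identically and can be removed, and as $Y$ is bounded, we may assume that $\eps$
is small. Near $\overline Y$ the roots $\lambda_j$ are then simple, so that they and the quotients $X_k/Z_i$,
$d_k=\delta_i$, are smooth functions of $Y$. At time $t_0$, all these functions therefore differ from their values at
$\overline Y$ by at most $C\eps$.

By Lemma \ref{lem_alg} (ii), applied to $\pm z$, each function in (\ref{fam}) that does not change sign at time $t_0$
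keeps its sign afterwards. For $s\in(\delta_j,\delta_{j+1})$, the sign of $(-1)^{m-1-j}P(s)$ is that of $s-\lambda_j$.
Hence $\lambda_j$ remains in the interval $\lambda_j(\bom\times\{t_0\})$. By (\ref{roots}), each $Z_i$ then stays within
$C\eps$ of its value at $\overline Y$, and in particular remains positive. The second family in (\ref{fam}) shows in the
same way that $X_k/Z_i$ remains in its range at time $t_0$. This proves (\ref{stab}).
\end{proof}

The monotonicity of $\phi$ allows us to exploit that $p$ is a time derivative up to a bounded term.

\begin{lem}\label{lem_unif}
We have $\int_0^\infty\cD<\infty$, and (\ref{H}) holds.
\end{lem}

\begin{proof}
Let $\overline R:=R(\overline Y)$ and $\Lambda(t):=\io(\mu\ln v-\Psi)$. Then $\Lambda$ is bounded from above, and
$\io p=g+\Lambda'$ by (\ref{rep}). By the second mean value theorem, for each $T>0$ there is $T'\in[0,T]$ such that
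\[
c\int_0^T\io(R-\overline R)^2\frac\theta v\le\int_0^T\phi\cdot(g+\Lambda')
=\int_0^T\phi g+\phi(0)\big(\Lambda(T')-\Lambda(0)\big)\le C,
\]
where we have used Lemma \ref{lem_Y}. Together with (\ref{ent}) and (\ref{mix2}), this shows that
$\int_0^\infty\cD<\infty$.

Since $\io E$ is a positive constant, we have $c\le g\le C$. From (\ref{rep}) and (\ref{thmax}) we thus obtain
\[
\|y(\cdot,t)\|_{L^\infty(\Om)}\le C+C\int_0^t\cD(s)\|y(\cdot,s)\|_{L^\infty(\Om)}\,ds,
\]
so that $y$ and $v$ are bounded by Gronwall's lemma. Now (\ref{oscth}) gives $\io u^2\le C\cD$, whence
$\io\theta\ge c-C\cD$. It also gives $\theta\ge\frac12\io\theta-C\cD$. By (\ref{rep}), therefore,
\[
y_t+Cy\ge c-C\cD\qquad\mbox{in }\Om\times(0,\infty).
\]
As $\int_0^te^{-C(t-s)}\cD(s)\,ds\to0$ for $t\to\infty$, it follows that
$\liminf_{t\to\infty}\min_{\bom}y(\cdot,t)>0$. In conjunction with (\ref{v1}), this bounds $v$ from below.
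\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Lemma \ref{lem_Y} shows that $Y\to\overline Y$ uniformly. By Lemma \ref{lem_unif} and Lemma \ref{lem_theta}, the function
$t\mapsto(\osc_\Om\sqrt\theta)^2+\|u\|_{L^\infty(\Om)}^2$ is uniformly continuous, and by (\ref{oscth}) it is integrable
over $(0,\infty)$. It hence tends to zero. Conservation of energy and the inequalities $e_k'\ge1/K_0$ then imply that
$\theta\to\theta_\infty$ uniformly. Consequently, $\Psi\to0$ uniformly and $g\to\overline R\theta_\infty/\ell>0$. The
second identity in (\ref{rep}) now shows that $y$, and therefore also $v$, converges uniformly to $\ell$.
\end{proof}

\end{document}
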